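\documentclass[twoside,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\mean}{\mathfrak{M}}

\begin{document}

\title[Moments of $\zeta'(\rho)$ and the Mertens function]{Moments of $\zeta'(\rho)$ and the threshold in Ingham's theorem on the Mertens function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $M(x)/\sqrt{x}$ is unbounded above and below if, for all large $T$, some $T(\log T)^{b}$ of the ordinates of zeros of $\zeta(s)$ up to height $T$ have distinct subset sums, where $b>(\sqrt5-1)/2$ is fixed. Nothing is assumed about the other zeros. Thus a one-sided bound for $M(x)/\sqrt x$ would force almost every ordinate, in the logarithmic sense, to be a signed sum of distinct smaller ones. Under standard hypotheses, the exponent is best possible for arguments that use only the absolute values of $\zeta'(\rho)$ and the approximate positions of the zeros.
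\end{abstract}

\maketitle

\noindent {\bf Mathematics Subject Classification (2010)}: 11M26, 11N56, 42A55 \newline

\noindent {\bf Keywords}: Mertens function, discrete moments, linear independence, Riesz products, Riemann zeta function

\section{Introduction}

A principal reason for studying the derivative of the Riemann zeta function $\zeta(s)$ at its nontrivial zeros $\rho$ is that it governs the sums
\begin{align*}
M(x)=\sum_{n\le x}\mu(n), \qquad L(x)=\sum_{n\le x}\lambda(n)
\end{align*}
of the M\"obius and Liouville functions. It is conjectured that
\begin{align}
\label{unbounded}
\limsup_{x\to\infty}\frac{M(x)}{\sqrt x}=+\infty, \qquad \liminf_{x\to\infty}\frac{M(x)}{\sqrt x}=-\infty,
\end{align}
and likewise for $L(x)$. A. M. Odlyzko and H. J. J. te Riele \cite{OtR} disproved the inequality $|M(x)|\le\sqrt x$, and G. Hurst \cite{Hurst} showed that both limits in \eqref{unbounded} exceed $1.826$ in absolute value. Even the inequality $|M(x)|\le 2\sqrt x$ has not been refuted (see \cite{Pintz}).

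The average size of $\zeta'(\rho)$ is measured by the moments
\begin{align*}
J_k(T)=\sum_{0<\Im(\rho)\le T}|\zeta'(\rho)|^{2k},
\end{align*}
for which S. M. Gonek \cite{Gonek} and D. Hejhal \cite{Hejhal} predicted the order $T(\log T)^{(k+1)^2}$. Under the Riemann hypothesis (RH), this holds for $k\ge0$ by the work of S. Kirila \cite{Kirila} and P. Gao \cite{Gao}. If the zeros are also simple, the predicted lower bound for $k<0$ is due to W. Heap, J. Li and J. Zhao \cite{HLZ} when $k$ is rational, and to P. Gao and L. Zhao \cite{GZ} in general. No upper bound is known for any $k<0$.

To pass from such estimates to \eqref{unbounded}, one needs information on linear relations among the positive ordinates $\gamma$ of the zeros. A. E. Ingham \cite{Ingham} proved \eqref{unbounded} assuming that they are linearly independent over $\mathbb Q$. P. T. Bateman, J. W. Brown, R. S. Hall, K. E. Kloss and R. M. Stemmler \cite{BBHKS} showed that it is enough to exclude relations with coefficients at most $2$ in absolute value. The criterion of R. J. Anderson and H. M. Stark \cite{AS}, used numerically by D. G. Best and T. S. Trudgian \cite{BT}, works with a subset of the ordinates, and so does the notion of self-sufficiency introduced for prime number races by G. Martin and N. Ng \cite{MN}. Both require the chosen ordinates to be unrelated to the remaining ones. Under an effective form of independence and upper bounds for negative moments, Y. Lamzouri \cite{Lamzouri} and N. Ng \cite{Ng} obtained \eqref{unbounded} with the conjectured rate.

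Our purpose is to determine how much independence Ingham's theorem requires. Let $\Gamma(T)$ be the set of ordinates in $(0,T]$, and let $\Delta(T)$ be the largest size of a subset of $\Gamma(T)$ whose subset sums are all distinct. Then $\Delta(T)$ is at least the dimension of the rational span of $\Gamma(T)$, and conjecturally $\Delta(T)\sim (T/2\pi)\log T$. Throughout, we write
\begin{align*}
\phi=\frac{1+\sqrt5}{2}=1.618\ldots.
\end{align*}

\begin{theorem}
\label{thmmain}
Suppose that one of $M(x)/\sqrt x$ and $L(x)/\sqrt x$ is bounded above or bounded below. Then for any $\varepsilon>0$ and large $T$,
\begin{align*}
\int_1^T\frac{\Delta(t)}{t^2}\dif t\ll_\varepsilon(\log T)^{\phi+\varepsilon}.
\end{align*}
\end{theorem}

Hence an independent set of density zero suffices for \eqref{unbounded}, however it is related to the other ordinates.

\begin{corollary}
\label{corunb}
Let $b>\phi-1=0.618\ldots$. If $\Delta(T)\ge T(\log T)^b$ for all large $T$, then \eqref{unbounded} holds, and so does its analogue for $L(x)$.
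\end{corollary}

The results of \cite{Ingham, BBHKS} say that the failure of \eqref{unbounded} would produce infinitely many relations. We obtain a relation for almost every ordinate, as one sees by comparing the next statement with $\sum_{0<\gamma\le T}1/\gamma\asymp(\log T)^2$.

\begin{corollary}
\label{correl}
If \eqref{unbounded} is false, then there is a set $\mathcal B$ of positive ordinates with
\begin{align*}
\sum_{\gamma\in\mathcal B,\ \gamma\le T}\frac1\gamma\ll_\varepsilon(\log T)^{\phi+\varepsilon}
\end{align*}
such that every other positive ordinate equals $\pm\gamma_1\pm\cdots\pm\gamma_n$ for some distinct smaller ordinates $\gamma_1,\dots,\gamma_n\in\mathcal B$.
\end{corollary}

The proof uses only the absolute values of the coefficients $1/(\rho\zeta'(\rho))$ in the explicit formula for $M(x)/\sqrt x$, together with the approximate sizes of the frequencies $\gamma$. Under hypotheses weaker than the standard conjectures, no argument of this kind can lower the exponent.

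\begin{theorem}
\label{thmsharp}
Assume RH, that all zeros are simple, and that $J_{-1}(T)\ll T^{2-\delta}$ for some $0<\delta\le1$. Let $b<\phi-1$. Then there are signs $e_\gamma=\pm1$ and distinct real numbers $\gamma^*$ with $|\gamma^*-\gamma|\le\exp(-\gamma^{\delta/2})$ having the following properties. For all large $T$, at least $T(\log T)^b$ of the numbers $\gamma^*$ with $0<\gamma\le T$ are linearly independent over $\mathbb Q$, and yet the series
\begin{align*}
\sum_{\gamma>0}\frac{e_\gamma x^{i\gamma^*}}{\rho\zeta'(\rho)}
\end{align*}
converges uniformly on $x>0$ to a bounded function.
\end{theorem}

The difficulty in Theorem \ref{thmmain} comes from the dependent zeros. They may far outnumber the independent ones, and without upper bounds for negative moments we cannot estimate their contribution. We therefore group the zeros by the largest independent ordinate on which they depend, and work with the largest coefficient in each group. The upper bound for $J_{\phi-1}(T)$ shows that, on average, a large group contains a large coefficient. This gain outweighs the loss in Proposition \ref{Proptorus} below, which is only the square root of the size of the group.

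The use of averages of Riesz products to suppress unwanted Fourier coefficients goes back to S. W. Drury \cite{Drury} and J.-F. M\'ela \cite{Mela}. A one-sided bound can be tested only against positive measures, and we build these from a random coloring. The selection argument in Section \ref{secextract} follows G. Pisier \cite{Pisier}, and Lemma \ref{lemselect} is a relative form of a result of K. E. Hare and R. Yang \cite{HY}. The signs in Theorem \ref{thmsharp} are chosen as in the work of R. Salem and A. Zygmund \cite{SZ}.

We stress that \eqref{unbounded} itself remains open. We know no unconditional lower bound for $\Delta(T)$ of larger order than $\log T$.

\section{Preliminaries}

We write $\cL=\log T$, and $w(B)=\sum_{\beta\in B}1/\beta$ for a finite set $B$ of positive numbers. We call $w(B)$ the weight of $B$. The Riemann--von Mangoldt formula gives
\begin{align}
\label{count}
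|\Gamma(T)|\ll T\cL,\qquad w(\Gamma(T))\ll\cL^2,\qquad w\big(\Gamma(2T)\setminus\Gamma(T)\big)\ll\cL.
\end{align}
The mean value of an almost periodic function $f$ on $\mathbb R$ is denoted by $\mean(f)$. A finite set of real numbers has distinct subset sums exactly when it satisfies no nontrivial linear relation with coefficients in $\{0,\pm1\}$. We call it \emph{$2$-independent} if it satisfies none with coefficients in $\{0,\pm1,\pm2\}$.

The upper bound in the following lemma is \cite[Theorem 1.1]{Kirila}. The lower bound is \cite[Theorem 1.1]{Gao} and is needed only for Theorem \ref{thmsharp}.

\begin{lemma}
\label{lemmoments}
Assume RH. For any fixed $k>0$ and large $T$, we have $J_k(T)\asymp_k T(\log T)^{(k+1)^2}$.
\end{lemma}

We set $q=2(\phi-1)=\sqrt5-1$. As $\phi^2+1=\phi(q+1)$, partial summation gives, under RH,
\begin{align}
\label{qmoment}
\sum_{0<\gamma\le T}\frac{|\zeta'(\rho)|^q}{\gamma}\ll\cL^{\phi(q+1)}.
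\end{align}

The next lemma is due to Ingham \cite{Ingham}. We give the short proof of the form that we need. Put $r_\gamma=1/(\rho\zeta'(\rho))$ in the case of $M(x)$, and $r_\gamma=\zeta(2\rho)/(\rho\zeta'(\rho))$ in the case of $L(x)$, where $\rho=\frac12+i\gamma$.

\begin{lemma}
\label{lemIngham}
Under the hypothesis of Theorem \ref{thmmain}, RH holds and all zeros are simple. Moreover, there are $\varsigma=\pm1$ and $C>0$ such that $|r_\gamma|\le C$ for all $\gamma$ and
\begin{align*}
2\varsigma\,\Re\sum_{0<\gamma\le T}\Big(1-\frac\gamma T\Big)r_\gamma e^{i\gamma u}\le C\qquad (T>0,\ u\in\mathbb R).
\end{align*}
\end{lemma}

\begin{proof}
Let $A(u)$ be $e^{-u/2}M(e^u)$ or $e^{-u/2}L(e^u)$. For $\Re z>1/2$, its Laplace transform over $u\ge0$ is, respectively,
\begin{align*}
\frac{1}{(z+\frac12)\zeta(z+\frac12)}\qquad\text{or}\qquad\frac{\zeta(2z+1)}{(z+\frac12)\zeta(z+\frac12)}.
\end{align*}
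Choose $\varsigma$ and $C_0$ with $g=C_0-\varsigma A\ge0$. The transform $G(z)$ of $g$ is regular at every real $z>0$ and has at most a simple pole at $0$, with residue $C$, say. By Landau's theorem \cite[Lemma 15.1]{MV}, the integral defining $G$ converges for $\Re z>0$. Hence $G$ is holomorphic there, and $|G(\sigma+it)|\le G(\sigma)=C/\sigma+O(1)$ as $\sigma\to0^+$. Since $\zeta(2z+1)$ has no zero with $\Re z\ge0$, this gives RH, the simplicity of the zeros and the bound $|r_\gamma|\le C$.

Now let
\begin{align*}
P(u)=C-2\varsigma\,\Re\sum_{0<\gamma\le T}r_\gamma e^{i\gamma u},\qquad \Phi(u)=\frac1{2\pi}\int_{-T}^T\Big(1-\frac{|t|}T\Big)e^{itu}\dif t\ge0.
\end{align*}
The transform $G_1$ of $g-P$ is regular on the segment $[-iT,iT]$, and for $\sigma>0$,
\begin{align*}
\int_0^\infty\big(g(u)-P(u)\big)e^{-\sigma u}\Phi(v-u)\dif u=\frac1{2\pi}\int_{-T}^T\Big(1-\frac{|t|}T\Big)G_1(\sigma+it)e^{itv}\dif t.
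\end{align*}
We drop the nonnegative contribution of $g$, let $\sigma\to0^+$, and then let $v\to\infty$. By the Riemann--Lebesgue lemma, $\liminf_{v\to\infty}(P*\Phi)(v)\ge0$. As $P*\Phi$ is almost periodic, it is nonnegative everywhere, and this is the required inequality.
\end{proof}

Under RH we have $1/\zeta(2\rho)\ll\log\log\gamma$ (see \cite[Section 14.9]{ET}). So in either case \eqref{qmoment} yields, for any $\varepsilon>0$ and uniformly in $y>0$,
\begin{align}
\label{smallcoef}
w\big(\{\gamma\in\Gamma(T):\gamma|r_\gamma|\le y\}\big)\le y^q\sum_{0<\gamma\le T}\frac{(\gamma|r_\gamma|)^{-q}}{\gamma}\ll_\varepsilon\big(y\cL^{\phi}\big)^q\cL^{\phi+\varepsilon}.
\end{align}

\section{Proof of Theorem \ref{thmmain}}

\subsection*{A lower bound principle for trigonometric polynomials}

Let $\mathcal N$ be a finite set of nonzero vectors in $\mathbb Z^h$, each with last nonzero coordinate equal to $1$. Let $\mathcal N_j$ consist of those for which this is the $j$-th coordinate. Given complex numbers $a(\bn)$, we set
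\begin{align*}
F(\theta)=\Re\sum_{\bn\in\mathcal N}a(\bn)e^{i\bn\cdot\theta},\qquad\theta\in\mathbb R^h.
\end{align*}

\begin{proposition}
\label{Proptorus}
Let $I\subset\{1,\dots,h\}$ and $K\ge1$. For each $j\in I$, let $\mathcal C_j$ be a nonempty subset of $\mathcal N_j$ with at most $K$ elements. Then
\begin{align*}
\max_\theta F(\theta)\ge\frac1{400\sqrt K}\sum_{j\in I}\max_{\bn\in\mathcal C_j}|a(\bn)|-\sum_{j\in I}\sum_{\bn\in\mathcal N_j\setminus\mathcal C_j}|a(\bn)|.
\end{align*}
\end{proposition}

The example $F(\theta)=2K-|\sqrt K-\sum_{j\le K}e^{i\theta_j}|^2$, with $K$ an integer, shows that the factor $\sqrt K$ has the right order. We shall use Proposition \ref{Proptorus} to prove the second of the following two statements.

\begin{proposition}
\label{Propextract}
For large $T$, there is a $2$-independent set $B\subset\Gamma(2T)$ such that
\begin{align*}
\int_1^T\frac{\Delta(t)}{t^2}\dif t\ll\cL+w(B)\log\cL.
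\end{align*}
\end{proposition}

\begin{proposition}
\label{Propweight}
Assume the hypothesis of Theorem \ref{thmmain}. For any $\varepsilon>0$ and large $T$, every $2$-independent set $B\subset\Gamma(T)$ satisfies $w(B)\ll_\varepsilon\cL^{\phi+\varepsilon}$.
\end{proposition}

Theorem \ref{thmmain} follows on applying Proposition \ref{Propweight}, with $2T$ in place of $T$, to the set given by Proposition \ref{Propextract}. Corollary \ref{corunb} is then immediate.

For Corollary \ref{correl}, we go through the positive ordinates in increasing order, placing one in $\mathcal B$ whenever it is not a signed sum of distinct elements already there. The set $\mathcal B\cap(0,t]$ has distinct subset sums, so it has at most $\Delta(t)$ elements. Since $1/\gamma=2\int_\gamma^{2\gamma}t^{-2}\dif t$, we get $w(\mathcal B\cap(0,T])\le2\int_1^{2T}\Delta(t)t^{-2}\dif t$, and Theorem \ref{thmmain} applies.

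We prove the three propositions in turn, and then Theorem \ref{thmsharp}.

\section{Proof of Proposition \ref{Proptorus}}

For $j\in I$, choose $\bn_j\in\mathcal C_j$ with $|a(\bn_j)|$ maximal and write $a(\bn_j)=A_je^{i\psi_j}$ with $A_j\ge0$. The vectors $\bn_j$ are linearly independent, since their last nonzero coordinates are in different places. Hence for every $x\in\{\pm1\}^I$ the Riesz product
\begin{align*}
R_x(\theta)=\prod_{j\in I}\big(1+x_j\cos(\bn_j\cdot\theta+\psi_j)\big)
\end{align*}
is a probability density with respect to the normalized measure on $(\mathbb R/2\pi\mathbb Z)^h$.

Let $\bn\in\mathcal N_j$. The integral of $e^{i\bn\cdot\theta}R_x(\theta)$ vanishes unless $\bn=\sum_{l\in S}\pm\bn_l$ for some $S=S(\bn)\subset I$. In that case $S$ and the signs are unique, $j=\max S\in I$, and $|S|\ge2$ unless $\bn=\bn_j$. The integral then equals $2^{-|S|}x_S$ times a number of modulus one independent of $x$, where $x_S=\prod_{l\in S}x_l$. Let $\mathcal C'_j$ be the set of $\bn\in\mathcal C_j\setminus\{\bn_j\}$ for which $S(\bn)$ exists. Integrating $F$ against $R_x$, we obtain
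\begin{align}
\label{cube}
\max F\ge\sum_{j\in I}\Big(\frac{A_jx_j}2+\sum_{\bn\in\mathcal C'_j}2^{-|S(\bn)|}a'(\bn)x_{S(\bn)}\Big)-\sum_{j\in I}\sum_{\bn\in\mathcal N_j\setminus\mathcal C_j}|a(\bn)|,
\end{align}
where the real numbers $a'(\bn)$ do not depend on $x$, and $|a'(\bn)|\le A_j$ for $\bn\in\mathcal C_j'$.

We now choose $x$ at random. Let $m=\lceil1000K\rceil$ and $t=1/(2\sqrt m)$. Taking the $j\in I$ in increasing order, we give each a color $\kappa(j)\in\{1,\dots,m\}$. It is chosen uniformly among the colors that differ from $\kappa(l)$ whenever $\{l,j\}=S(\bn)$ for some $\bn\in\mathcal C'_j$. At most $K$ colors are excluded, so given the earlier choices, each color has probability at most $2/m$.

Independently of $\kappa$, we choose $\sigma\in\{\pm1\}^m$ with probability
\begin{align*}
2^{-m}\big(1+\sin(t(\sigma_1+\cdots+\sigma_m))\big).
\end{align*}
These numbers add up to $1$ because the sine is odd. For a nonempty set $U$ of colors and $\sigma_U=\prod_{l\in U}\sigma_l$, we have
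\begin{align*}
\E\,\sigma_U=\Im\big((i\sin t)^{|U|}(\cos t)^{m-|U|}\big).
\end{align*}
This vanishes if $|U|$ is even, is at least $t/2$ if $|U|=1$, and is at most $t^3$ in absolute value if $|U|\ge3$. We put $x_j=\sigma_{\kappa(j)}$, so that $\E\,x_j\ge1/(4\sqrt m)$.

Let $S=S(\bn)$ with $\bn\in\mathcal C_j'$, and let $d=|S|$. Then $x_S=\sigma_U$, where $U$ is the set of colors occurring an odd number of times in $S$. In particular $|U|\equiv d\pmod2$. Call an element of $S$ repeated if it shares its color with a smaller element of $S$. Given the earlier choices, an element is repeated with probability at most $2d/m$. If exactly $s$ elements are repeated, then $|U|\ge d-2s$. There are three cases.
\begin{itemize}
\item If $d=2$, then $|U|=2$ by construction, so $\E\,x_S=0$.
\item If $d\ge3$ is odd, then $|U|=1$ requires a repeated element, which occurs with probability at most $2d^2/m$. Thus $|\E\,x_S|\le t^3+2d^2t/m$.
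\item If $d\ge4$ is even, then only the event $U=\emptyset$ contributes, and it requires two repeated elements. Thus $|\E\,x_S|\le\binom d2(2d/m)^2$.
\end{itemize}
In all cases,
\begin{align*}
2^{-d}|\E\,x_S|\le2^{1-d}d^4m^{-3/2}\le41m^{-3/2}.
\end{align*}
Hence the $j$-th term of the first sum in \eqref{cube} has expectation at least
\begin{align*}
\frac{A_j}{\sqrt m}\Big(\frac18-\frac{41K}m\Big)\ge\frac{0.084A_j}{\sqrt{1001K}}\ge\frac{A_j}{400\sqrt K}.
\end{align*}
Taking expectations in \eqref{cube} proves Proposition \ref{Proptorus}.

\section{Proof of Proposition \ref{Propextract}}
\label{secextract}

We build $B$ one scale at a time, by means of the following lemma.

\begin{lemma}
\label{lemselect}
Let $A$ be a set of $n$ real numbers with distinct subset sums, where $n$ exceeds a suitable absolute constant. Let $B_0$ be a $2$-independent set with $|B_0|\log(4n+1)\le10^{-4}n$. Then there is $A'\subset A\setminus B_0$ such that $|A'|\ge n/500$ and $A'\cup B_0$ is $2$-independent.
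\end{lemma}

\begin{proof}
Put $p=1/100$. For $\bv\in\{0,\pm1,\pm2\}^A$, let $|\bv|$ be the size of its support and let $\Sigma(\bv)=\sum_{a\in A}v_aa$. Consider the positive function
\begin{align*}
\Pi(u)=\prod_{a\in A}(1+2p\cos au+2p\cos2au)=\sum_{\bv}p^{|\bv|}e^{i\Sigma(\bv)u}.
\end{align*}
With $f(u)=\sum_{a\in A}\cos au$, we have $\Pi(u)\le e^{2pf(u)}e^{2pf(2u)}$. The Cauchy--Schwarz inequality and the convexity of the exponential function give
\begin{align*}
\mean(\Pi)\le\mean(e^{4pf})\le\mean\Big(\prod_{a\in A}\big(\cosh4p+\sinh 4p\cos au\big)\Big)=(\cosh4p)^n\le e^{8p^2n},
\end{align*}
where the equality holds because $A$ has distinct subset sums. No Fourier coefficient of $\Pi$ exceeds its mean, so for every real $z$,
\begin{align}
\label{relcount}
\sum_{\Sigma(\bv)=z}p^{|\bv|}\le e^{8p^2n}.
\end{align}

Let $Z$ be the set of integer combinations of $B_0$ with coefficients at most $2n$ in absolute value. By assumption, $|Z|\le e^{p^2n}$. Form $A_1$ by keeping each element of $A$ independently with probability $p/e$. By \eqref{relcount}, the expected number of $\bv$ supported in $A_1$ with $|\bv|\ge10p^2n$ and $\Sigma(\bv)\in Z$ is at most
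\begin{align*}
e^{p^2n}e^{-10p^2n}e^{8p^2n}=e^{-p^2n}.
\end{align*}
Also $|A_1|\ge pn/3$ with probability tending to $1$ as $n\to\infty$. We may therefore fix $A_1$ with $|A_1|\ge n/300$ that supports no such $\bv$.

Call a nonzero $\bv$ supported in $A_1$ bad if $\Sigma(\bv)$ is a combination of $B_0$ with coefficients in $\{0,\pm1,\pm2\}$. Take a maximal family of bad vectors with disjoint supports. It has at most $n$ members, so their sum $\bv_0$ satisfies $\Sigma(\bv_0)\in Z$. Hence $|\bv_0|<n/1000$. Let $A'$ be $A_1$ with the support of $\bv_0$ removed. Then $|A'|\ge n/500$, and by maximality $A'$ supports no bad vector. It follows that $A'$ is disjoint from $B_0$ and that $A'\cup B_0$ is $2$-independent.
\end{proof}

Now let $2^{J-1}<T\le2^J$, and let $V$ be the least integer with $2^V\ge\cL^3$. We have
\begin{align*}
\int_1^T\frac{\Delta(t)}{t^2}\dif t\le\sum_{j=1}^J2^{-j}\Delta(2^j).
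\end{align*}
By \eqref{count}, the terms with $j\le V$ or $\Delta(2^j)<2^j$ contribute $O(\cL)$. We split the other indices into residue classes modulo $V$ and let $\mathcal J$ be a class with the largest contribution.

We take the $j\in\mathcal J$ in increasing order, starting from the empty set. When $j$ is reached, suppose that we have built a $2$-independent set $B_0\subset\Gamma(2^{j-V})$. Let $A\subset\Gamma(2^j)$ have distinct subset sums and $n=\Delta(2^j)$ elements. Then $n\ge2^j\ge\cL^3$, and \eqref{count} gives
\begin{align*}
|B_0|\log(4n+1)\ll2^{j-V}\cL^2\le n/\cL.
\end{align*}
So Lemma \ref{lemselect} enlarges $B_0$ to a $2$-independent subset of $\Gamma(2^j)$, and increases its weight by at least $2^{-j}\Delta(2^j)/500$. The final set $B$ lies in $\Gamma(2T)$ and satisfies
\begin{align*}
\int_1^T\frac{\Delta(t)}{t^2}\dif t\le V\sum_{j\in\mathcal J}2^{-j}\Delta(2^j)+O(\cL)\le500Vw(B)+O(\cL).
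\end{align*}
As $V\ll\log\cL$, Proposition \ref{Propextract} follows.

\section{Proof of Proposition \ref{Propweight}}

We fix a positive integer $H$ and show that $w(B)\ll\cL^{\phi+4/H}$. In this section $T$ is large in terms of $H$, and implied constants may depend on $H$ and on the constant $C$ of Lemma \ref{lemIngham}.

For $\gamma\in\Gamma(2T)$, put $c_\gamma=2\varsigma(1-\gamma/(2T))r_\gamma$. By Lemma \ref{lemIngham},
\begin{align}
\label{onesided}
\Re\sum_{\gamma\in\Gamma(2T)}c_\gamma e^{i\gamma u}\le C\qquad(u\in\mathbb R).
\end{align}
We also have $|c_\gamma|\le2C$ for all $\gamma$, and $|r_\gamma|\le|c_\gamma|$ when $\gamma\le T$.

Write $B=\{\beta_1<\dots<\beta_h\}$. As $B$ is $2$-independent, each $\gamma\in\Gamma(2T)$ has at most one representation $\gamma=\sum_jn_j\beta_j$ with $n_j\in\{0,\pm1\}$. If it has one, we denote the vector $(n_j)$ by $\bn(\gamma)$ and the number of its nonzero coordinates by $d(\gamma)$. For $\beta\in B$, let $\Gamma_\beta$ be the set of such $\gamma$ whose representation has $\beta$ as its largest element, and let
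\begin{align*}
\Gamma_\beta(D)=\{\gamma\in\Gamma_\beta:d(\gamma)\le D\}.
\end{align*}
The sets $\Gamma_\beta$ are disjoint, $\beta\in\Gamma_\beta(1)$, and $\gamma\le D\beta$ for $\gamma\in\Gamma_\beta(D)$. Hence for any $I\subset B$,
\begin{align}
\label{classsize}
\sum_{\beta\in I}\frac{|\Gamma_\beta(D)|}\beta\le D\,w\Big(\bigcup_{\beta\in I}\Gamma_\beta(D)\Big).
\end{align}

Let $0<\eta\le1/2$ and $\theta\in\mathbb R^h$. We multiply \eqref{onesided} by the nonnegative function $\prod_j(1+2\eta\cos(\beta_ju-\theta_j))$, which has mean value $1$, and take mean values. This gives
\begin{align*}
\Re\sum_{\beta\in B}\sum_{\gamma\in\Gamma_\beta}c_\gamma\eta^{d(\gamma)}e^{i\bn(\gamma)\cdot\theta}\le C.
\end{align*}
Whenever the last nonzero coordinate of $\bn(\gamma)$ is $-1$, we replace the corresponding term by its conjugate. The frequencies remain distinct, since all the $\gamma$ are positive. Proposition \ref{Proptorus} now shows that if $I\subset B$, $D,K\ge1$ and $|\Gamma_\beta(D)|\le K$ for all $\beta\in I$, then
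\begin{align}
\label{key}
\frac1{400\sqrt K}\sum_{\beta\in I}\max_{\gamma\in\Gamma_\beta(D)}|c_\gamma|\eta^{d(\gamma)}\le C+\sum_{\beta\in I}\sum_{\substack{\gamma\in\Gamma_\beta\\ d(\gamma)>D}}|c_\gamma|\eta^{d(\gamma)}.
\end{align}

We apply \eqref{key} twice. The first application gives a crude substitute for an upper bound on negative moments. Let $B_1$ be the set of $\beta\in B$ with $|\Gamma_\beta(10\cL)|\le\cL^2$. By \eqref{count} and \eqref{classsize}, we have $w(B\setminus B_1)\ll\cL$. The terms $|c_\gamma|2^{-d(\gamma)}$ with $d(\gamma)>10\cL$ add up to $O(T\cL2^{-10\cL})=O(1)$. So \eqref{key} with $I=B_1$, $D=10\cL$, $K=\cL^2$ and $\eta=1/2$ yields
\begin{align*}
\sum_{\beta\in B_1}\max_{\gamma\in\Gamma_\beta(10\cL)}|c_\gamma|2^{-d(\gamma)}\ll\cL,
\end{align*}
and consequently
\begin{align}
\label{crude}
\sum_{\beta\in B_1}\sum_{\gamma\in\Gamma_\beta}|c_\gamma|2^{-d(\gamma)}\ll\cL^3.
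\end{align}

Let $B_2$ be the set of $\beta\in B_1$ for which
\begin{align*}
\beta|c_\beta|\ge\cL^{-3}\qquad\text{and}\qquad\beta\sum_{\gamma\in\Gamma_\beta}|c_\gamma|2^{-d(\gamma)}\le\cL^2.
\end{align*}
The first condition fails on a set of weight $O(1)$, by \eqref{smallcoef} and the inequality $3q>\phi(q+1)$. The second fails on a set of weight $O(\cL)$, by \eqref{crude}. Thus $w(B)=w(B_2)+O(\cL)$, and we may assume that $B_2$ is nonempty.

Next we find a range of $D$ over which the largest coefficient in $\Gamma_\beta(D)$ changes little. For $\beta\in B_2$ and $0\le\ell\le6H$, put
\begin{align*}
D_\ell=(3H)^\ell,\qquad y_\beta(\ell)=\beta\max_{\gamma\in\Gamma_\beta(D_\ell)}|c_\gamma|.
\end{align*}
Then $y_\beta(\ell)$ is nondecreasing in $\ell$, and $\cL^{-3}\le y_\beta(\ell)\le2^{D_\ell}\cL^2\le\cL^3$. So for each $\beta\in B_2$ there is an $\ell<6H$ with $y_\beta(\ell+1)\le\cL^{1/H}y_\beta(\ell)$. We sort the $\beta$ by this $\ell$ and by the integer part of $H\log y_\beta(\ell)/\log\cL$, which gives $O(1)$ classes. Hence there are $\ell<6H$, $\tau>0$ and $I\subset B_2$ such that $w(I)\gg w(B_2)$ and
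\begin{align}
\label{stable}
\tau\le y_\beta(\ell)\le y_\beta(\ell+1)\le\cL^{2/H}\tau\qquad(\beta\in I).
\end{align}
It remains to bound $w(I)$.

Write $D=D_{\ell+1}$ and $Y=\tau\cL^\phi$. If $\beta\in I$, $\gamma\in\Gamma_\beta(D)$ and $\gamma\le T$, then \eqref{stable} gives
\begin{align*}
\gamma|r_\gamma|\le D\beta|c_\gamma|\le D\cL^{2/H}\tau.
\end{align*}
We bound the weight of these ordinates by \eqref{smallcoef} with $\varepsilon=1/H$, and the weight of those in $(T,2T]$ by \eqref{count}. Since $2q+1<4$, we deduce from \eqref{classsize} that
\begin{align}
\label{Wbound}
w(I)\le W:=\sum_{\beta\in I}\frac{|\Gamma_\beta(D)|}\beta\ll\cL+Y^q\cL^{\phi+4/H}.
\end{align}
If $Y\le1$, this is the desired estimate. So suppose that $Y>1$. As $q<2$, \eqref{Wbound} then gives $W\ll Y^2\cL^{\phi+4/H}$.

For the second application of \eqref{key}, we take
\begin{align*}
K=\frac{2W}{w(I)},\qquad I'=\{\beta\in I:|\Gamma_\beta(D)|\le K\},\qquad\eta=\cL^{-1/(HD_\ell)}.
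\end{align*}
Then $w(I')\ge w(I)/2$, and $\eta\le1/2$ for large $T$. When $d(\gamma)>D$, we have
\begin{align*}
\eta^{d(\gamma)}\le2^{-d(\gamma)}(2\eta)^D=2^{D-d(\gamma)}\cL^{-3},
\end{align*}
so by \eqref{crude} the right-hand side of \eqref{key}, with $I'$ in place of $I$, is $O(1)$. By \eqref{stable}, the maximum on the left-hand side is at least $\eta^{D_\ell}\tau/\beta=\cL^{-1/H}\tau/\beta$. Therefore $\cL^{-1/H}\tau w(I)\ll\sqrt K$, which means that
\begin{align*}
Y\cL^{-\phi-1/H}w(I)^{3/2}\ll W^{1/2}\ll Y\cL^{\phi/2+2/H}.
\end{align*}
The factor $Y$ cancels, and we are left with $w(I)\ll\cL^{\phi+2/H}$.

In both cases $w(B)\ll\cL^{\phi+4/H}$. As $H$ is arbitrary, Proposition \ref{Propweight} is proved.

\section{Proof of Theorem \ref{thmsharp}}

Fix a small $\varepsilon>0$, and let $\mathcal A$ be the set of positive ordinates with $|\zeta'(\rho)|\ge(\log\gamma)^{\phi+\varepsilon}$. By \eqref{qmoment} and partial summation,
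\begin{align}
\label{absconv}
\sum_{\gamma\in\mathcal A}\frac1{|\rho\zeta'(\rho)|}\le\sum_{\gamma>0}\frac{|\zeta'(\rho)|^q}{\gamma(\log\gamma)^{(\phi+\varepsilon)(q+1)}}<\infty.
\end{align}

To bound the size of $\mathcal A$ from below, put $k=\phi-1$. By Lemma \ref{lemmoments}, we have $J_{k+2\varepsilon}(T)\gg T\cL^{(\phi+2\varepsilon)^2}$. The zeros with $|\zeta'(\rho)|$ outside $[\cL^{\phi+\varepsilon},\cL^{\phi+3\varepsilon}]$ contribute to this moment at most
\begin{align*}
\cL^{2\varepsilon(\phi+\varepsilon)}J_{k+\varepsilon}(T)+\cL^{-2\varepsilon(\phi+3\varepsilon)}J_{k+3\varepsilon}(T)\ll T\cL^{(\phi+2\varepsilon)^2-\varepsilon^2}.
\end{align*}
The other zeros have their ordinates in $\mathcal A$. Since $\phi^2-2k\phi=\phi-1$, it follows that
\begin{align*}
|\mathcal A\cap(0,T]|\gg T\cL^{(\phi+2\varepsilon)^2-2(k+2\varepsilon)(\phi+3\varepsilon)}=T\cL^{\phi-1-O(\varepsilon)}.
\end{align*}
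If $\varepsilon$ is small enough, then $|\mathcal A\cap(0,T]|\ge T\cL^b$ for all large $T$.

We now choose the numbers $\gamma^*$ in increasing order of $\gamma$, each within $\exp(-\gamma^{\delta/2})$ of $\gamma$. For $\gamma\in\mathcal A$, we take $\gamma^*$ outside the rational span of $1$ and the numbers already chosen. This gives the required independence. For $\gamma\notin\mathcal A$ with $2^{j-1}<\gamma\le2^j$, we take a multiple of $1/Q_j$ not used before, where
\begin{align*}
Q_j=\big(|\Gamma(2^j)|+1\big)\big\lceil\exp(2^{j\delta/2})\big\rceil.
\end{align*}
This is possible because the permitted interval contains more than $|\Gamma(2^j)|$ such multiples.

By \eqref{absconv}, the terms with $\gamma\in\mathcal A$ converge absolutely for any choice of signs. For the other terms, consider the sums
\begin{align*}
S_j(u,X)=\sum_{\substack{2^{j-1}<\gamma\le X\\ \gamma\notin\mathcal A}}\frac{e_\gamma e^{i\gamma^*u}}{\rho\zeta'(\rho)},\qquad2^{j-1}<X\le2^j.
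\end{align*}
The hypothesis on $J_{-1}(T)$ shows that the squared absolute values of their coefficients add up to $O(2^{-j\delta})$. If the $e_\gamma$ are independent random signs, then Hoeffding's inequality gives, for each $u$ and $X$ and some constant $c>0$,
\begin{align*}
\mathbb P\big(|S_j(u,X)|>2^{-j\delta/8}\big)\ll\exp\big(-c\,2^{3j\delta/4}\big).
\end{align*}
As $X$ varies, there are $O(2^{2j})$ different sums. Each has period $2\pi Q_j$ in $u$ and derivative $O(2^{3j})$. We apply the last estimate at $O(2^{4j}Q_j)$ points of a period, spaced at most $2^{-4j}$ apart. Since $\log(2^{6j}Q_j)\ll2^{j\delta/2}$, a union bound shows that for every large $j$ the signs can be chosen so that
\begin{align*}
\sup_{u,X}|S_j(u,X)|\ll2^{-j\delta/8}+2^{-j}.
\end{align*}
These bounds are summable over $j$. Taking $u=\log x$, we conclude that the series converges uniformly to a bounded function, and Theorem \ref{thmsharp} follows.

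\end{document}
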